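# Polynomial Kernels for Finding Steiner Trees in Graph Classes Excluding a Minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph, a set of terminals and an integer $k$, the Steiner Tree problem asks for a tree with at most $k$ edges that contains all terminals. We prove that, for every fixed graph $H$, the problem has a deterministic polynomial kernel on $H$-minor-free graphs. Such kernels were previously known for planar graphs and graphs of bounded genus. The result extends to Steiner Forest, and to the smaller parameter that counts only the non-terminal vertices of the tree. Excluding a topological minor does not suffice: Steiner Tree is WK[1]-hard on graphs of maximum degree three. Our kernels follow Jansen's *Decompose-Query-Reduce* scheme. The decomposition step is new and applies color coding at logarithmically many distance scales at once.

## 1 Introduction

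**Motivation.** A polynomial kernel replaces an instance, in polynomial time, by an equivalent one whose size is polynomial in the parameter. Steiner Tree is a basic problem for which such preprocessing fails in general. It is fixed-parameter tractable in the number $k$ of edges of the tree [8], but it has no polynomial kernel unless NP $\subseteq$ coNP/poly [7]. It is also hard for the class WK[1], and is therefore conjectured to have no polynomial Turing kernel [11].

Many problems with this behavior become compressible when a minor is excluded, often through bidimensionality [10]. That theory does not apply to Steiner Tree, because a large grid minor says nothing about the size of a solution. Even the planar case needed a method of its own. Pilipczuk, Pilipczuk, Sankowski and van Leeuwen [22] gave a kernel of size $O(k^{142})$ for planar graphs and extended it to bounded genus. They cut the surface open to a disk with a short boundary and subdivide the disk recursively, so their argument depends on an embedding throughout.

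This leaves the question whether Steiner Tree has a polynomial kernel on every proper minor-closed class. To the best of our knowledge the question has remained open, even for Turing kernels.

**Our results.** We answer the question positively. Our main result, Theorem 3, is a sparsification theorem. Given an $H$-minor-free graph, a terminal set $T$ and an integer $k$, we compute an induced subgraph on $(k+|T|)^{O(1)}$ vertices. It contains an optimal Steiner tree for *every* subset of $T$ that can be connected using at most $k$ vertices. On $H$-minor-free graphs this gives:

- polynomial kernels for Steiner Tree and Steiner Forest, parameterized by the number of edges of the solution (Corollary 1);
- a deterministic algorithm for Steiner Tree with running time $2^{O(\sqrt{k\log k})}+n^{O(1)}$ (Corollary 2);
- a polynomial kernel for Steiner Tree parameterized by the number of non-terminals in the solution (Theorem 4).

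The proof uses neither embeddings nor the graph minor structure theorem, so it also gives a short proof of the planar case.

We follow the Decompose-Query-Reduce scheme, which Jansen [12] introduced to obtain Turing kernels for long paths and cycles. In that scheme the input is split into parts with interfaces of constant size. For each way in which a solution can pass through an interface, an oracle supplies a best partial solution. Vertices that occur in no answer are deleted.

Jansen obtains the interfaces from the Tutte decomposition, since a large triconnected piece in his graph classes certifies a long cycle. For Steiner trees a large piece certifies nothing, so we decompose the solutions instead of the graph. We compute a small set of *portals* whose removal splits every optimal tree into parts with boundedly many attachments. The resulting queries are Steiner Tree instances with boundedly many terminals. These can be answered in polynomial time, so the oracle disappears and we get an ordinary kernel.

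The portals are found as follows. Suppose that $K_h$ is excluded and that $h$ edges of an optimal tree leave some subtree. Extending these edges to terminals gives a *spider*, consisting of a body and $h$ legs. Charge each of its vertices the inverse of its distance to the other parts of the spider. An exchange argument shows that suitably chosen legs drift apart, so that the total charge is $O(\log k)$.

In a minor-free graph, color coding only has to pay for this charge, and not for the number of vertices. Polynomially many colorings therefore suffice to give every part of any such spider its own color. Once the coloring and the $h$ terminals are fixed, there are fewer than $h$ disjoint candidates for the body, as otherwise $K_h$ would be a minor. A maximal packing of candidates then hits all bodies.

Finally, we show that the theorem does not extend to excluded topological minors (Theorem 5). This differs from $k$-Path, which has polynomial Turing kernels on all such classes [14].

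**Related work.** The closest earlier results are the kernels of [22] and their extension by Suchý [23], for planar graphs, to the number of non-terminals. Jansen, Pilipczuk and van Leeuwen [13] applied the planar sparsifier to vertex cut problems. Polynomial kernels are unlikely for 2-degenerate graphs [5]. They are also unlikely for planar graphs when the parameter is only the number of terminals [18].

Restricting the interface of a solution, rather than that of a subgraph, is related to the guards of Jansen, Pilipczuk and Wrochna [14]. Keeping an optimal tree for each small set of terminals is the basis of the approximate kernel in [17]. Our coloring step combines color coding and random separation [2, 4] with the decompositions of Klein, Plotkin and Rao [16].

**Organization.** Section 2 fixes notation and states the known results that we use. Section 3 proves the sparsification theorem. Section 4 treats the parameterization by non-terminals, and Section 5 treats graphs of bounded degree.

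## 2 Preliminaries

### 2.1 Parameterized complexity and kernels

We write $[h]$ for $\{1,\dots,h\}$. Logarithms have base two.

A *polynomial kernel* is a polynomial-time algorithm that maps an instance $(x,k)$ to an equivalent instance $(x',k')$ of the same problem with $|x'|+k'\le k^{O(1)}$. A *polynomial Turing kernel* is a polynomial-time decision algorithm that may ask an oracle about instances of size $k^{O(1)}$. A *polynomial-parameter transformation* is a polynomial-time reduction that increases the parameter at most polynomially. Hardness for WK[1] is defined through such transformations [11].

### 2.2 Graphs

Graphs are finite, simple and undirected, and $n$ denotes the number of vertices. A vertex set is *connected* if it induces a connected subgraph. Two disjoint vertex sets are *adjacent* if an edge joins them. A *leaf* of a tree is a vertex of degree at most one, and a *branch vertex* is one of degree at least three. The path between $x$ and $y$ in a tree $S$ is denoted $S[x,y]$.

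We write $\operatorname{dist}(x,y)$ for the distance in the host graph $G$. The *ball* of radius $r$ around $v$ consists of the vertices at distance at most $r$ from $v$. The *diameter* of a vertex set is the largest distance in $G$ between two of its vertices.

An $H$-minor-free graph is $K_h$-minor-free for $h=\max(3,|V(H)|)$. We fix an integer $h\ge3$ and work with $K_h$-minor-free graphs.

**Observation 1.** *A $K_h$-minor-free graph has no $2h$ pairwise disjoint connected sets $B_1,\dots,B_h,D_1,\dots,D_h$ such that every $B_a$ is adjacent to every $D_b$.*

Indeed, the sets $B_a\cup D_a$ would form a $K_h$-minor.

### 2.3 Steiner trees

To treat both parameterizations together, we allow an *independent* set $Z\subseteq V(G)$ of *free* vertices. The *cost* of a subgraph or vertex set is the number of its vertices outside $Z$. A tree is *optimal for* a nonempty set $Y$ if it has minimum cost among the trees containing $Y$, and all its leaves lie in $Y$. An optimal tree exists whenever $Y$ lies in a single component of $G$.

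For bounded $|Y|$, an optimal tree can be computed in polynomial time by the vertex-weighted version of the Dreyfus–Wagner algorithm [8]. Alternatively, one can guess the at most $|Y|$ branch vertices and the shape of the tree, and use cheapest paths.

**Observation 2.** *A tree of cost at most $k$ whose leaves lie in $Y$ has at most $2k+|Y|$ vertices.*

To see this, root the tree. Each free vertex that is not a leaf has a child, and this child is not free.

### 2.4 Sparse partitions and universal sets

The following covering theorem originates in [16]. It is proved in a stronger form in [1].

**Theorem 1** ([1, 16]). *There is an integer $\beta=\beta(h)\ge1$ with the following property. Given a $K_h$-minor-free graph and an integer $r\ge1$, one can compute in polynomial time a family of vertex sets such that:*

1. *each set has diameter at most $\beta r$;*
2. *each vertex lies in at most $\beta$ sets;*
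3. *each ball of radius $r$ is contained in one of the sets.*

We turn the cover into a partition in the standard way [15].

**Proposition 1.** *Given a $K_h$-minor-free graph $G$ and an integer $r\ge0$, one can partition $V(G)$ in polynomial time into clusters of diameter at most $\beta r$ such that every ball of radius $r$ meets at most $\beta$ clusters.*

*Proof.* For $r=0$ use singletons. Otherwise assign each vertex $v$ to a set of the cover that contains the ball of radius $r$ around $v$. A cluster consists of the vertices assigned to one set. If $\operatorname{dist}(u,v)\le r$, then the set assigned to $v$ contains $u$. Hence the ball around $u$ meets at most $\beta$ clusters. ∎

**Theorem 2** ([20]). *Let $\Sigma$ be a fixed alphabet. Given $N\ge2$ and $q\ge1$, one can compute in time $2^{O(q)}N^{O(1)}$ a family of $2^{O(q)}\log N$ maps $[N]\to\Sigma$ with the following property. Every map from a set of at most $q$ elements of $[N]$ to $\Sigma$ is a restriction of some member of the family.*

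The construction in [20] is for $|\Sigma|=2$. Larger alphabets are handled by encoding each letter with a constant number of bits.

### 2.5 Running times and kernel sizes

All algorithms are deterministic. Constants hidden by $O$-notation, including those in exponents, may depend on $h$, and we do not optimize them. In particular, we do not improve the exponent of [22] for planar graphs, nor recover its polynomial dependence on the genus. Apart from trivial instances, our kernels output minors of the input graph, so they stay in its class.

## 3 Kernelization for finding Steiner trees

Throughout this section, $G$ is a $K_h$-minor-free graph with $n\ge2$ vertices, $Z$ is an independent set of free vertices, and $T$ is a nonempty set of terminals. Section 3.1 extracts spiders from optimal trees, and Section 3.2 shows how to color them. Section 3.3 combines the two into the kernel.

### 3.1 Properties of Steiner trees

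**Definition 1.** A *chain* of a tree $S$ in $G$ is a path in $S$ whose interior vertices have degree two in $S$ and lie outside $T$. The tree is *taut* if all its leaves lie in $T$ and, for all $x,y\in V(S)$, every chain contained in $S[x,y]$ has length at most $2\operatorname{dist}(x,y)$.

**Lemma 1.** *If $S$ is optimal for a set $R\subseteq T$, then $S$ is taut.*

*Proof.* The leaves of $S$ lie in $R$. Let $Q$ be a chain of length $\ell\ge1$ in $S[x,y]$, and let $d=\operatorname{dist}(x,y)$. Deleting the edges and interior vertices of $Q$ leaves two trees. One contains $x$, the other contains $y$, and together they contain $R$. We reconnect them by a shortest $xy$-path of $G$.

This adds at most $d-1$ vertices. Since $Z$ is independent, at least $(\ell-2)/2$ of the $\ell-1$ deleted vertices were not free. Optimality gives $(\ell-2)/2\le d-1$, that is, $\ell\le2d$. ∎

**Definition 2.** A *spider* is a tuple $(A_0,A_1,\dots,A_h)$ of pairwise disjoint, nonempty, connected vertex sets such that, for each $a\in[h]$, the set $A_a$ contains a terminal and is adjacent to $A_0$. We call $A_0$ the *body* and the other sets the *legs*.

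Let $U=A_0\cup\dots\cup A_h$. The *clearance* of a vertex $x\in A_a$, for $0\le a\le h$, is
$$\delta(x):=\operatorname{dist}(x,\,U\setminus A_a)\ge1 .$$
The *crowding* of the spider is $\sum_{x\in U}1/\delta(x)$.

The next lemma shows that a taut tree contains a spider of logarithmic crowding wherever it branches sufficiently often.

**Lemma 2.** *Let $S$ be a taut tree with at most $s$ vertices, where $s\ge2$. Let $D$ be a subtree of $S-T$ that has at least $h$ neighbors in $S$. Then there is a spider with $U\subseteq V(S)$ and $A_0\subseteq V(D)$ whose crowding is at most $17h\log s$.*

*Proof.* Degrees and branch vertices refer to $S$ unless stated otherwise. We use the bound $\sum_{i=1}^s1/i\le2\log s$.

*The body.* Replace $D$ by a minimal subtree of $D$ that still has at least $h$ neighbors, and put $A_0:=V(D)$. All vertices of $D$ have degree at least two, because the leaves of $S$ are terminals. The number of neighbors of $D$ is
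$$2+\sum_{v\in V(D)}(\deg_S(v)-2).$$

Since $h\ge3$, minimality implies that every leaf of $D$ is a branch vertex. If $D$ has more than one vertex, then removing one of its leaves gives a subtree with fewer than $h$ neighbors, and hence with at most $h-3$ branch vertices. So in all cases $D$ consists of at most $h$ branch vertices and at most $h$ chains between them.

The legs will be chosen in $S-D$. Let $x$ be the $i$-th interior vertex of one of these chains, say of length $\ell$. For every vertex $y$ of $S-D$, the path $S[x,y]$ runs from $x$ to an end of the chain. Tautness gives $\delta(x)\ge\min(i,\ell-i)/2$.

The interior of each chain therefore contributes at most $8\log s$ to the crowding. Each branch vertex contributes at most one. In total the body contributes at most $9h\log s$.

*The legs.* Choose $h$ edges of $S$ that leave $D$. They lead into different components of $S-D$. Let $x_0x_1$ be one of them, with $x_0\in V(D)$, and root the corresponding component at $x_1$.

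As long as $x_i$ is not a terminal, it has a child. Let $x_{i+1}$ be a child of $x_i$ whose subtree is smallest. The process ends in a terminal $x_\ell$, and we take $\{x_1,\dots,x_\ell\}$ as a leg.

Whenever the process passes a branch vertex, the size of the current subtree is at least halved. So at most $\log s$ interior vertices of the path $x_0,\dots,x_\ell$ are branch vertices. They split the path into at most $1+\log s$ chains.

Let $\rho_i$ be the length of a longest chain in $x_0,\dots,x_i$, so that $\rho_0=0$. If $y\in U$ lies outside this leg and $i\ge1$, then $S[x_i,y]$ contains $x_0,\dots,x_i$. Tautness gives $\delta(x_i)\ge\rho_i/2$.

It remains to bound $\sum_{i\ge1}1/\rho_i$. Call $i$ a *record* if $\rho_i>\rho_{i-1}$. The values $\rho_i$ of records are distinct, so records contribute at most $2\log s$.

For the other indices, consider one of the chains, and let $M$ be the value of $\rho$ at its first vertex. After $j$ edges of the chain, the value of $\rho$ is $\max(M,j)$. Hence the chain has at most $M$ indices that are not records, and each of them contributes $1/M$. It follows that
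$$\sum_{i=1}^{\ell}\frac1{\delta(x_i)}\le2\bigl(2\log s+1+\log s\bigr)\le8\log s .$$
Adding the contributions of the body and the $h$ legs proves the lemma. ∎

### 3.2 Coloring spiders

A coloring $\chi\colon V(G)\to\{0,\dots,h\}$ *resolves* a spider if $\chi(x)=a$ for all $a\in\{0,\dots,h\}$ and $x\in A_a$. Coloring the vertices independently would resolve a spider with probability exponentially small in $|U|$. We instead color a vertex of clearance $\delta$ together with a whole cluster of diameter less than $\delta$.

**Lemma 3.** *Given $G$ and $s\ge2$, one can compute in time $(n+s)^{O(1)}$ a family $\mathcal C$ of $s^{O(1)}\log n$ colorings with the following property. Every spider with at most $s$ vertices and crowding at most $17h\log s$ is resolved by some coloring in $\mathcal C$.*

*Proof.* Let $J:=\lfloor\log s\rfloor$. For $j=0,\dots,J$, apply Proposition 1 with radius
$$r_j:=\lceil2^j/\beta\rceil-1 ,$$
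and call the resulting parts the *clusters of level $j$*. They have diameter at most $\beta r_j<2^j$. Clusters of different levels are regarded as different objects, even if they are equal as sets.

A *labeling* gives each cluster a label from $\{0,\dots,h\}\cup\{\bot\}$. It defines a coloring as follows. Among the clusters that contain a vertex $v$ and have a label other than $\bot$, take the one of highest level, and give $v$ its label. If there is no such cluster, then $v$ gets color $0$.

Fix a spider as in the statement, and let $\Lambda$ be its crowding. Since $U$ is connected, all clearances are less than $s$. Define the *level* of $x\in U$ as $\lambda(x):=\lfloor\log\delta(x)\rfloor\le J$. A cluster of level $j$ is *relevant* if it contains a vertex $x\in U$ with $\lambda(x)\le j$.

**Claim 1.** *The relevant clusters can be labeled so that every extension to a full labeling defines a coloring that resolves the spider.*

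*Proof.* Let $K$ be a relevant cluster of level $j$. Suppose that $K$ contains a vertex $x\in A_a$ with $\lambda(x)=j$. The diameter of $K$ is less than $2^j\le\delta(x)$, so $K\cap U\subseteq A_a$. In this case we give $K$ the label $a$. All other relevant clusters get the label $\bot$.

Now let $x\in A_a$. Every cluster of level at least $\lambda(x)$ that contains $x$ is relevant, and its label is $a$ or $\bot$. The one of level exactly $\lambda(x)$ has label $a$. So $x$ receives color $a$. ⌟

**Claim 2.** *There are at most $\beta(J+1)+16\beta^2\Lambda$ relevant clusters.*

*Proof.* The clearances of two adjacent vertices of $U$ differ by at most one. If the vertices lie in the same part of the spider, then both clearances are distances to the same set. Otherwise both clearances equal one.

Fix a level $j$ and define
$$U_j:=\{x\in U:\delta(x)<2^{j+1}\},\qquad W_j:=\{x\in U:\delta(x)<2^{j+2}\}.$$
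The relevant clusters of level $j$ are exactly those that meet $U_j$.

Let $N_j$ be a maximal subset of $U_j$ whose vertices have pairwise distance greater than $r_j$ in the connected graph $G[U]$. The balls of radius $r_j$ around $N_j$ cover $U_j$. By Proposition 1, at most $\beta|N_j|$ clusters of level $j$ are relevant.

Suppose that $|N_j|\ge2$, and consider the balls of radius $\lfloor r_j/2\rfloor$ in $G[U]$ around the vertices of $N_j$. They are pairwise disjoint. None of them is all of $U$, so each has at least
$$\lfloor r_j/2\rfloor+1\ge(r_j+1)/2\ge2^j/(2\beta)$$
vertices. All their vertices have clearance less than $2^{j+1}+r_j$, and thus lie in $W_j$. So in all cases
$$|N_j|\le1+2\beta\,|W_j|/2^j .$$

A vertex $x$ belongs to $W_j$ only if $2^j>\delta(x)/4$. Summing a geometric series gives
$$\sum_{j=0}^{J}\frac{|W_j|}{2^j}\le\sum_{x\in U}\frac8{\delta(x)}=8\Lambda .$$
Hence $\sum_j\beta|N_j|\le\beta(J+1)+16\beta^2\Lambda$. ⌟

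Since $\Lambda\le17h\log s$, Claim 2 bounds the number of relevant clusters by an integer $q=O(\log s)$ that does not depend on the spider. There are at most $n(J+1)$ clusters in total. Theorem 2 provides $s^{O(1)}\log n$ labelings that realize every assignment of labels to any $q$ clusters. Let $\mathcal C$ consist of the colorings that they define. By Claim 1, one of them resolves the spider. ∎

### 3.3 Steiner Tree in minor-free graphs

Algorithm 1 uses the colorings to compute the portals.

---

**Algorithm 1** Find-Portals$(G,T,s)$

**Precondition:** $G$ is $K_h$-minor-free, $T\subseteq V(G)$, and $s\ge\max(2,|T|)$.

**Postcondition:** The output is a set $P\supseteq T$ of $s^{O(1)}\log n$ vertices. For every taut tree $S$ with at most $s$ vertices, each component of $S-P$ has fewer than $h$ neighbors in $S$.

1. Set $P:=T$ and compute the family $\mathcal C$ of Lemma 3.
2. **For each** $\chi\in\mathcal C$ and each $(t_1,\dots,t_h)\in T^h$ with $\chi(t_a)=a$ for all $a\in[h]$:
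   - (a) For $a\in[h]$, let $B_a$ be the vertex set of the component of $G[\chi^{-1}(a)]$ that contains $t_a$.
   - (b) Set $F:=G-(B_1\cup\dots\cup B_h)$.
   - (c) **While** $F$ has a connected set $D$ of at most $s$ vertices that is adjacent in $G$ to every $B_a$: add $D$ to $P$ and delete $D$ from $F$.
3. Return $P$.

---

**Lemma 4.** *Algorithm 1 meets its postcondition and runs in time $(n+s)^{O(1)}$.*

*Proof.* The sets $B_1,\dots,B_h$ are connected and pairwise disjoint. So are the sets $D$ chosen during one execution of step 2(c). By Observation 1, fewer than $h$ sets are chosen in that execution. Therefore
$$|P|\le|T|+|\mathcal C|\cdot|T|^h\cdot hs\le s^{O(1)}\log n .$$

To evaluate the condition in step 2(c), try every way of choosing, for each $a$, a neighbor of $B_a$ in $F$. For each choice, compute a tree in $F$ with the fewest vertices that contains the chosen neighbors. This takes polynomial time.

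Let $S$ be a taut tree with at most $s$ vertices, and suppose that a component of $S-P$ has at least $h$ neighbors in $S$. This component avoids $T$. By Lemma 2 it contains the body $A_0$ of a spider with at most $s$ vertices and crowding at most $17h\log s$. By Lemma 3 some $\chi\in\mathcal C$ resolves this spider.

Choose a terminal $t_a\in A_a$ for each $a\in[h]$, and consider the iteration of step 2 for $\chi$ and $(t_1,\dots,t_h)$. The leg $A_a$ is connected and has color $a$, so $A_a\subseteq B_a$. The body has color $0$, so it lies in $F$ after step 2(b). It is connected, has at most $s$ vertices, and is adjacent to every $B_a$.

The loop in step 2(c) cannot end while all of $A_0$ is still in $F$. Hence a vertex of $A_0$ is added to $P$. This contradicts the fact that $A_0$ lies in $S-P$. ∎

We can now prove the sparsification theorem.

**Theorem 3.** *Let $G$ be a $K_h$-minor-free graph with an independent set $Z$ of free vertices, let $\emptyset\ne T\subseteq V(G)$, and let $k\ge1$. In time $(n+k)^{O(1)}$ one can compute an induced subgraph $G'$ of $G$ such that:*

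1. *$G'$ contains $T$ and has $(k+|T|)^{O(1)}$ vertices;*
2. *for every nonempty $R\subseteq T$ that lies in a tree of cost at most $k$, the graph $G'$ contains a tree that is optimal for $R$ in $G$.*

*Proof.* Put $s:=2k+|T|$. We describe one round of the algorithm, which is then repeated.

**Decompose.** Compute $P:=\text{Find-Portals}(G,T,s)$.

**Query and reduce.** For every nonempty set $Y\subseteq P$ with $|Y|<h$ that lies in one component of $G$, compute a tree $S_Y$ that is optimal for $Y$. If its cost is at most $k$, mark its vertices. Also mark all of $P$. Let $G'$ be the subgraph induced by the marked vertices.

**Claim 3.** *The graph $G'$ has property 2.*

*Proof.* Let $S$ be optimal for $R$, with cost at most $k$. It is taut by Lemma 1, and it has at most $s$ vertices by Observation 2.

Consider a component $D$ of $S-P$, and let $Y(D)\subseteq P$ be its set of neighbors in $S$. This set is nonempty, because $S$ contains a terminal. By Lemma 4 it has fewer than $h$ elements.

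The vertices of $D$ and $Y(D)$ span a subtree of $S$ that contains $Y(D)$. Consequently $S_{Y(D)}$ has cost at most $k$, and its vertices are marked. Subtracting the cost of $Y(D)$ from both trees gives
$$\operatorname{cost}\bigl(V(S_{Y(D)})\setminus Y(D)\bigr)\le\operatorname{cost}(D).$$

Now define
$$X:=(V(S)\cap P)\ \cup\ \bigcup_D V(S_{Y(D)}),$$
where $D$ ranges over the components of $S-P$. All vertices of $X$ are marked, and $R\subseteq X$. Summing the inequality above shows that $\operatorname{cost}(X)\le\operatorname{cost}(S)$.

The set $X$ is connected. A path of $S$ between two portals can be rerouted through $S_{Y(D)}$ wherever it crosses a component $D$, and each tree $S_{Y(D)}$ contains a portal of $S$. Take a spanning tree of $G[X]$ and repeatedly delete leaves outside $R$. The result lies in $G'$ and is optimal for $R$. ⌟

By Observation 2, each marked tree has at most $2k+h$ vertices. There are at most $(|P|+1)^{h-1}$ such trees. So there is a constant $c=c(h)$ with
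$$|V(G')|\le s^c(\log n)^h .$$

To remove the dependence on $n$, repeat the round on $G'$ for as long as the number of vertices decreases. There are at most $n$ rounds. The current graph remains $K_h$-minor-free, its free vertices remain independent, and property 2 is preserved by Claim 3.

If the final graph has $n'\ge2$ vertices, then $n'\le s^c(\log n')^h$. Once $n'$ exceeds a constant depending on $h$, we have $(\log n')^h\le\sqrt{n'}$, and hence $n'\le s^{2c}$. This gives property 1. ∎

In Steiner Forest the input contains pairs of distinct vertices. The question is whether some subgraph with at most $k$ edges connects each pair.

**Corollary 1.** *For every graph $H$, both Steiner Tree and Steiner Forest have polynomial kernels on $H$-minor-free graphs, parameterized by the number $k$ of edges of the solution.*

*Proof.* Let $T$ consist of the terminals, or of the vertices occurring in the pairs. If $k=0$, the instance is trivial. If $k\ge1$ and $|T|>2k$, the answer is no. Otherwise apply Theorem 3 with $Z=\emptyset$ and cost bound $k+1$.

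Each component of a minimal solution is a tree with at most $k+1$ vertices. It can be replaced by a tree of $G'$ that contains the same vertices of $T$ and has no more edges. Conversely, a solution in $G'$ is a solution in $G$. ∎

A polynomial kernel yields a subexponential algorithm by a known argument [22, 24]. Randomized subexponential algorithms, with further logarithmic factors in the exponent, can be obtained from pattern covering [9, 19].

**Corollary 2.** *On $H$-minor-free graphs, Steiner Tree can be solved deterministically in time $2^{O(\sqrt{k\log k})}+n^{O(1)}$.*

*Proof.* Assume $k\ge2$, apply Corollary 1, and let $\ell:=\lceil\sqrt{k\log k}\,\rceil$. By [6], the vertices of the kernel can be partitioned in polynomial time into $\ell+1$ classes such that deleting any one class leaves treewidth $O(\ell)$.

Some class contains at most $(k+1)/(\ell+1)$ vertices of a solution. Guess this class and these vertices, which must include the terminals in the class, and delete the rest of the class. There are $k^{O(k/\ell)}=2^{O(\ell)}$ guesses. Each leaves a graph of treewidth $O(\ell)$, on which Steiner Tree can be solved in time $2^{O(\ell)}k^{O(1)}$ [3]. ∎

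## 4 Parameterizing by the number of non-terminals

We now consider instances $(G,T,p)$. The question is whether there is a set $X$ of at most $p$ non-terminals such that $T\cup X$ is connected. The parameter is $p$, so the number of terminals is no longer bounded.

We first select a small set of terminals that represents all others. The argument is the one used by Philip, Raman and Sikdar [21] for Dominating Set. A set $X$ *dominates* a set of terminals if each of them has a neighbor in $X$.

**Lemma 5.** *Let $G$ be $K_h$-minor-free, let $T\subseteq V(G)$ with $|T|\ge2$, and let $p\ge1$. In polynomial time one can find $T_0\subseteq T$ with $2\le|T_0|<h(2p)^h$ such that every set of at most $p$ non-terminals that dominates $T_0$ also dominates $T$.*

*Proof.* Start with $T_0:=T$. While $|T_0|\ge h(2p)^h$, we remove one vertex from $T_0$ as follows.

Set $W:=T_0$ and $Y:=\emptyset$. As long as some non-terminal $v\notin Y$ has at least $|W|/(2p)$ neighbors in $W$, add $v$ to $Y$ and replace $W$ by $W\cap N(v)$. After $i\le h$ steps we have $|W|\ge h(2p)^{h-i}\ge h$, and every vertex of $Y$ is adjacent to all of $W$. By Observation 1 the process stops after fewer than $h$ steps.

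Choose any $t\in W$, and let $X$ be a set of at most $p$ non-terminals that dominates $T_0\setminus\{t\}$. If $X$ were disjoint from $Y$, it would have fewer than $|W|/2\le|W|-1$ neighbors in $W$, which is impossible. So $X$ meets $Y$, and therefore dominates $t$. We may thus remove $t$ from $T_0$. ∎

**Theorem 4.** *For every graph $H$, Steiner Tree has a polynomial kernel on $H$-minor-free graphs, parameterized by the number $p$ of non-terminals in the solution.*

*Proof.* Contracting an edge between two terminals preserves the answer, so we may assume that $T$ is independent. The instance is then trivial if $|T|\le1$ or $p=0$.

Otherwise compute $T_0$ by Lemma 5. Apply Theorem 3 with free set $T$, terminal set $T_0$ and cost bound $p$. The resulting graph $G'$ has $p^{O(1)}$ vertices. We output $(G',T',p)$, where $T':=T\cap V(G')$.

Both directions of the equivalence rest on one fact. Let $S$ be a tree in $G$ that contains $T_0$ and has a set $X$ of at most $p$ non-terminals. Since $T$ is independent and $|T_0|\ge2$, the set $X$ dominates $T_0$. By Lemma 5 it dominates $T$. Hence adding any terminals to $V(S)$ keeps it connected.

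If $(G,T,p)$ has a solution, then $G$ contains such a tree. By Theorem 3 so does $G'$, and its non-terminals solve $(G',T',p)$. Conversely, a solution of $(G',T',p)$ gives such a tree in $G'\subseteq G$, and its non-terminals solve $(G,T,p)$. ∎

## 5 Steiner trees in bounded-degree graphs

Graphs of maximum degree three exclude $K_5$ as a topological minor. We show that our results do not extend to them. The reduction is a routine variant of the one from Set Cover [7, 11]. As in [12], binary trees keep the degrees small.

**Theorem 5.** *Steiner Tree, parameterized by the number of edges of the solution, is WK[1]-hard on graphs of maximum degree three. It has no polynomial kernel on these graphs unless* NP $\subseteq$ coNP/poly.

*Proof.* Set Cover parameterized by the size of the universe is WK[1]-hard [11], and has no polynomial kernel unless NP $\subseteq$ coNP/poly [7]. It suffices to give a polynomial-parameter transformation from this problem.

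Let the instance consist of distinct nonempty sets $F_1,\dots,F_m\subseteq[u]$ and a budget $\ell\le u$. Put
$$r:=\lceil\log m\rceil\le u,\qquad W:=3u^2+1,\qquad L:=(u+1)W .$$

Create complete binary trees $B_0,\dots,B_u$ of depth $r$. Their roots are the terminals. For each $j\in[m]$, create a path $Q_j$ whose vertices are indexed by $F_j\cup\{0\}$. Join vertex $i$ of $Q_j$ to the $j$-th leaf of $B_i$ by a new path, called a *link*. The link is *short*, of length $W$, if $i=0$, and *long*, of length $L$, otherwise. The resulting graph has maximum degree three. Set
$$k:=uL+\ell W+3u^2=O(u^4).$$

Suppose that at most $\ell$ sets cover $[u]$. Assign each element to a chosen set that contains it, and take the corresponding long link. Add the paths $Q_j$ and the short links of the chosen sets. Finally add the paths in the binary trees from the ends of these links to the roots. The result is connected, contains all terminals, and has at most $uL+\ell W+(ur+\ell u+\ell r)\le k$ edges.

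Conversely, let $S$ be a minimal tree with at most $k$ edges that contains all terminals. It uses each link entirely or not at all, and it uses a long link at each of $B_1,\dots,B_u$. Since $k<(u+1)L$, it uses exactly one long link at each of these trees. Since $W>3u^2$, it uses at most $\ell$ short links.

For $i\in[u]$, the path in $S$ from the root of $B_i$ to the root of $B_0$ first enters some $Q_j$ with $i\in F_j$. It cannot continue into another tree $B_{i'}$ with $i'\ge1$, because it could not leave that tree again. So it uses the short link of $Q_j$. The sets whose short links occur in $S$ therefore cover $[u]$. ∎

## 6 Conclusion

We showed that Steiner Tree has a polynomial kernel on every proper minor-closed graph class. The Decompose-Query-Reduce scheme applies even though the input graph need not have useful separations of small order. It is enough that every optimal solution has small interfaces inside one set of polynomial size. The excluded minor is used twice to construct this set: it provides sparse partitions at every scale, and it limits the number of disjoint bodies for a fixed coloring.

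Several questions remain. The degree of our polynomial bound depends on $H$, and we do not know whether size $f(H)\cdot k^{c}$ is possible for an absolute constant $c$. Our proof allows vertex costs zero and one, with the free vertices independent. It does not cover general integer vertex costs, with the total cost as the parameter, since an optimal tree need not be taut in that setting. Finally, Lemma 3 does not depend on the Steiner Tree problem. It may be useful for other problems whose optimal solutions contain spiders of logarithmic crowding.
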